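\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CA}{\operatorname{CA}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\ACA}{\mathcal{A}}
\newcommand{\BCA}{\mathcal{B}}
\newcommand{\CCA}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A Short Proof that a Second Dimension Removes a Mark\\ in Real Time on Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grandjean and Poupet proved that if a language of words with at most one marked letter is recognized in real time by a 1-dimensional cellular automaton (CA), then the language obtained by erasing the marks is recognized in real time by a 2-dimensional CA on the Moore neighborhood.

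We give a short, self-contained proof of this theorem. It consists of two explicit local rules, each verified by one induction, and a one-bit signal. The same argument erases $k$ marks in dimension $k+1$.
\end{abstract}

\section{Introduction}

Cellular automata (CA) go back to the work of J.~von Neumann \cite{neumann66}. Their study as real time language recognizers was developed by S.~Cole \cite{cole69} for sequential input and by A.R.~Smith III \cite{smith72} for parallel input. In the second setting, an old question asks whether a plane of cells recognizes more languages in real time than a line does.

A.~Grandjean and V.~Poupet \cite{gp15} showed that the plane can try out all the positions of a mark on the input of a real time 1-dimensional CA without losing a single step. Their proof, the only one we know of, compresses the computation around a position close to the middle of the word. No such position is given, so they first establish a theorem on approximate markers, by means of a sparse set of candidate positions, a binary counter and another compression. The construction behind that theorem is then repeated inside the 2-dimensional automaton, and a constant speed-up theorem absorbs the rounding errors.

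This article proves the same result with no auxiliary position, no counter and no appeal to a speed-up theorem. We keep the general plan of \cite{gp15}: marked computations branch off the unmarked one, and they end early enough for their results to travel to the origin. Two observations make the plan easy to carry out. First, an early result can be obtained by working from the left end of the word, which is known from the start. Second, if the computation for a mark runs along a slanted line through that mark, all computations can begin at once, whatever the simulated automaton. Starting on time and finishing early thus become independent problems. The first observation adapts a classical idea, the simulation of real time CA by one-way arrays \cite{umeo82,choffrut84,bucher84,ibarra87}, combined with the grouping of steps used for linear speed-up \cite{mazoyer92}. We prove directly the form that we need.

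Section~\ref{sec:definitions} fixes the notation. Section~\ref{sec:early} makes a 1-dimensional CA answer early, and Section~\ref{sec:slanted} runs all the marked computations of a 1-dimensional CA in the plane. The theorem is deduced in Section~\ref{sec:gathering} and extended to several marks in Section~\ref{sec:consequences}.

\section{Definitions}
\label{sec:definitions}

\subsection{Cellular Automata}

\begin{definition}[Cellular Automaton]
A \emph{cellular automaton} of dimension $D$ is given by a finite set of states $Q$ and a local rule $\delta:Q^{\{-1,0,1\}^D}\to Q$. Each cell $c\in\ZZ^D$ holds a state at each time $t\in\NN$. Its state at time $t+1$ is the image by $\delta$ of the states at time $t$ of its \emph{neighbors}, the cells of $c+\{-1,0,1\}^D$. A state $q_0$ is \emph{quiescent} if $\delta(q_0,\ldots,q_0)=q_0$.
\end{definition}

These are the standard neighborhood for $D=1$ and the Moore neighborhood for $D=2$.

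\subsection{Language Recognition}

\begin{definition}[Real Time]
Consider a CA with an input alphabet $\Sigma\subseteq Q$, a quiescent state $q_0$ and a set of accepting states. On input $w=w_0\ldots w_{n-1}$, with $n\geq 1$, the cell $(x,0,\ldots,0)$ starts in state $w_x$ for $0\leq x<n$, and all other cells start in state $q_0$. The CA recognizes $L$ in \emph{real time} if the origin is in an accepting state at time $n-1$ exactly when $w\in L$. We write $\CA_D(n)$ for the class of languages so recognized in dimension $D$, and $\CA(n)$ for $\CA_1(n)$.
\end{definition}

Throughout, $N=n-1$ denotes both the last position of the input and the time at which the answer is read.

\begin{definition}[Marks]
In a word over $\Sigma\times\{0,1\}$, a letter is \emph{marked} if its second component is $1$. For $L\subseteq(\Sigma\times\{0,1\})^*$, the language $\widetilde L\subseteq\Sigma^*$ consists of the first projections of the words of $L$. For $w\in\Sigma^*$ and $m\in\ZZ\cup\{\infty\}$, let $w^{(m)}$ be the word over $\Sigma\times\{0,1\}$ obtained from $w$ by marking position $m$ only. If $m$ is not a position of $w$, no letter is marked.
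\end{definition}

\subsection{Tools}

For a 1-dimensional CA $\ACA$ on input $w$, we write $\ACA_w(x,t)$ for the state of cell $x$ at time $t$, and call $(x,t)$ a \emph{site}. This state depends only on the initial states of the cells of $\llbracket x-t,x+t\rrbracket$. In particular it is $q_0$ if this interval does not meet the input.

\emph{Adding a bit} to a CA means taking the product of its set of states with $\{0,1\}$. The input letters and the quiescent state are identified with the product states that carry the stated initial value of the bit.

\section{Early Answers}
\label{sec:early}

Information about the last input letter reaches the origin along the sites $(x,N-x)$. In this section we make the answer appear on this diagonal while it is still about $N/4$ cells away from the origin.

\begin{lemma}
\label{lem:early}
Let $L\subseteq\Gamma^*$ be in $\CA(n)$. There is a 1-dimensional CA $\BCA$ with input alphabet $\Gamma$, some of whose states are called \emph{final}, such that for every word $w=w_0\ldots w_N$ with $N\geq 1$:
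\begin{enumerate}
\item[(a)] if $\BCA_w(x,N-x)$ is final for some $x\in\llbracket 0,N\rrbracket$, then $w\in L$;
\item[(b)] if $w\in L$, then $\BCA_w(x,N-x)$ is final for some $x\in\NN$ with $N/4-1\leq x\leq N/2$.
\end{enumerate}
\end{lemma}

The idea is to let the input flow to the left through a sequence of windows that move to the right. Each window applies four steps of the original automaton to the stream that crosses it. The last letter meets the windows at about time $N/2$, and then needs only $N/4$ of them (see Figure~\ref{fig:early}).

\begin{figure}[htb]
\[
\begin{array}{r|cccccccccc}
t=9 & 16\\
8 & 12 & 12\\
7 & 12 & 8 & \boxed{8}\\
6 & 8 & 8 & 4 & 4\\
5 & 8 & 4 & 4 & 0 & 0\\
4 & 4 & 4 & 0 & 0 & w_8 & w_9\\
3 & 4 & 0 & 0 & w_6 & w_7 & w_8 & w_9\\
2 & 0 & 0 & w_4 & w_5 & w_6 & w_7 & w_8 & w_9\\
1 & 0 & w_2 & w_3 & w_4 & w_5 & w_6 & w_7 & w_8 & w_9\\
0 & w_0 & w_1 & w_2 & w_3 & w_4 & w_5 & w_6 & w_7 & w_8 & w_9
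\end{array}
\]
\caption{The sites of $\BCA$ with $x\geq 0$ and $x+t\leq N$, for $N=9$. Each window is shown as the time of the original computation that it describes. The boxed window gives the answer.}
\label{fig:early}
\end{figure}

\begin{proof}
Let $\ACA$ recognize $L$ in real time. Since $N\geq 1$, we may assume that \emph{no cell other than the origin is ever in an accepting state}. Indeed, add a constant bit equal to $1$ exactly on the input cells, and a second bit, initially $0$, that a cell sets when its first bit is $1$ and that of its left neighbor is $0$. Then require the second bit for acceptance. Let $Q$, $\delta$ and $q_0$ be the states, rule and quiescent state of the resulting automaton.

Put $a^s_j=\ACA_w(j-s,s)$ for $s\in\NN$ and $j\in\ZZ$. Then $a^0_j=w_j$ for $0\leq j\leq N$, $a^s_j=q_0$ for $j<0$, and $a^{s+1}_j=\delta(a^s_{j-2},a^s_{j-1},a^s_j)$. By our assumption,
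\begin{equation}
\label{eqn:accept}
a^s_N\text{ is accepting}\iff s=N\text{ and }w\in L.
\end{equation}
Extend $\delta$ to words by applying it to every three consecutive letters, which shortens a word by two. Four applications give
\begin{equation}
\label{eqn:four}
\delta^4(a^s_{j-9}\ldots a^s_j)=a^{s+4}_{j-1}\,a^{s+4}_j.
\end{equation}

\medskip\noindent\emph{The rule.}
The states of $\BCA$ are the \emph{letters} of $\Gamma$ and the words of $Q^{10}$, called \emph{windows}. The quiescent state is $q_0^{10}$. Write $u^-$ for a window $u$ without its first two symbols, and $\last(v)$ for the last symbol of a letter or window $v$. The local rule is
\[
(u,v,z)\mapsto
\begin{cases}
z & \text{if $u$ is a letter,}\\
u^-\cdot\last(v)\cdot z & \text{if $u$ is a window and $z$ is a letter,}\\
u^-\cdot\delta^4(z) & \text{if $u$ and $z$ are windows.}
\end{cases}
\]
The final states are the windows $u$ such that $\last(\delta^r(u))$ is accepting for some $r\in\llbracket 0,3\rrbracket$.

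\medskip\noindent\emph{The invariant.}
Give the site $(x,t)$ the coordinates $j=t+x$ and $d=t-x$. We claim that whenever $j\leq N$,
\begin{equation}
\label{eqn:invariant}
\BCA_w(x,t)=
\begin{cases}
a^0_j & \text{if } d\leq 0,\\
a^{4h}_{j-9}\ldots a^{4h}_j & \text{if } d\in\{2h+1,2h+2\}\text{ with }h\in\NN.
\end{cases}
\end{equation}
At time $0$ this says that cell $x$ holds $w_x$ if $0\leq x\leq N$ and $q_0^{10}$ if $x<0$, which is true. At a later time, the arguments $u,v,z$ of the rule come from the sites of coordinates $(j-2,d)$, $(j-1,d-1)$ and $(j,d-2)$, where the claim holds by induction.
\begin{itemize}
\item If $d\leq 0$, then $u$ is a letter and the new state is $z=a^0_j$.
\item If $d\in\{1,2\}$, then $u^-=a^0_{j-9}\ldots a^0_{j-2}$, $\last(v)=a^0_{j-1}$, and $z$ is the letter $a^0_j$.
\item If $d\geq 3$, then $u^-=a^{4h}_{j-9}\ldots a^{4h}_{j-2}$ and $z=a^{4h-4}_{j-9}\ldots a^{4h-4}_j$, so $\delta^4(z)=a^{4h}_{j-1}a^{4h}_j$ by (\ref{eqn:four}).
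\end{itemize}
In each case the rule produces the state required by (\ref{eqn:invariant}).

\medskip\noindent\emph{The answer.}
By (\ref{eqn:invariant}), a site with $j=N$ holds a final state exactly when $d\in\{2h+1,2h+2\}$ for some $h\in\NN$ such that one of $a^{4h}_N,\ldots,a^{4h+3}_N$ is accepting. By (\ref{eqn:accept}), this last condition means that $w\in L$ and $h=\lfloor N/4\rfloor$. This proves (a). For (b), take this value of $h$, choose $d\in\{2h+1,2h+2\}$ with the parity of $N$, and let $x=(N-d)/2$. As $1\leq d\leq N/2+2$, we have $N/4-1\leq x\leq N/2$. In particular $x>-1$, so $x\in\NN$.
\end{proof}

\section{Slanted Simulations}
\label{sec:slanted}

Let $\BCA$ now be any 1-dimensional CA with input alphabet $\Sigma\times\{0,1\}$. For a word $w=w_0\ldots w_N$ over $\Sigma$, write $b_m(x,t)=\BCA_{w^{(m)}}(x,t)$. A mark cannot be noticed from farther than the elapsed time:
\begin{equation}
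\label{eqn:cone}
|m-x|>t\ \Longrightarrow\ b_m(x,t)=b_\infty(x,t).
\end{equation}
We place the computation $b_m$ on the discrete line $y=\lfloor (m-x)/5\rfloor$ of the plane. By (\ref{eqn:cone}), the rows that the input has not reached yet would only contain unmarked states, so nobody has to wait for them.

\begin{lemma}
\label{lem:slanted}
There is a 2-dimensional CA $\CCA$ that behaves as follows on every input $w=w_0\ldots w_N$ over $\Sigma$. At time $t$, the cells outside the rectangle $R_t=\llbracket -t,N+t\rrbracket\times\llbracket -t,t\rrbracket$ are in the quiescent state $\#$. Each cell $(x,y)\in R_t$ holds six \emph{entries}, indexed by $r\in\{0,1,2,3,4,\infty\}$, and its entry $r$ is $b_{x+5y+r}(x,t)$, where $x+5y+\infty=\infty$.
\end{lemma}

\begin{proof}
The states of $\CCA$ are $\#$, the $6$-tuples of states of $\BCA$, and the letters of $\Sigma$. Letters occur only at time $0$. A letter $\sigma$ is read as the tuple whose entry $0$ is $(\sigma,1)$ and whose other entries are $(\sigma,0)$, so the statement holds at time $0$.

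\medskip\noindent\emph{The rule.}
A cell $(x,y)$ whose nine neighbors are in state $\#$ stays in state $\#$. Otherwise its new entry $r$ is the image of $(p_{-1}^r,p_0^r,p_1^r)$ by the rule of $\BCA$, where for $e\in\{-1,0,1\}$:
\begin{itemize}
\item $p_e^\infty$ is the entry $\infty$ of the lowest neighbor in column $x+e$ that is not in state $\#$, or the quiescent state of $\BCA$ if there is no such neighbor;
\item for $r\neq\infty$, write $r-e=5f+r'$ with $f\in\{-1,0,1\}$ and $0\leq r'\leq 4$; then $p_e^r$ is the entry $r'$ of the neighbor $(x+e,y+f)$, or $p_e^\infty$ if that neighbor is in state $\#$.
\end{itemize}

\medskip\noindent\emph{The invariant.}
Assume the statement at time $t$. The cells that have a neighbor in $R_t$ are exactly those of $R_{t+1}$. Take such a cell $(x,y)$ and an index $r$, and let $m=x+5y+r$. It is enough to show that $p_e^r=b_m(x+e,t)$ for each $e$.

If $x+e\notin\llbracket -t,N+t\rrbracket$, both sides are the quiescent state of $\BCA$. Otherwise, since $|y|\leq t+1$, some neighbor in column $x+e$ lies in $R_t$, and hence $p_e^\infty=b_\infty(x+e,t)$. For $r\neq\infty$ we have
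\[
m=(x+e)+5(y+f)+r'.
\]
If $|y+f|\leq t$, the entry $r'$ of $(x+e,y+f)$ is therefore $b_m(x+e,t)$. If $|y+f|>t$, then
\[
|m-(x+e)|=|5(y+f)+r'|\geq 5(t+1)-4>t,
\]
and (\ref{eqn:cone}) gives $b_m(x+e,t)=b_\infty(x+e,t)=p_e^\infty=p_e^r$.
\end{proof}

\section{Gathering the Answers}
\label{sec:gathering}

It remains to bring the early answers to the origin.

\begin{theorem}[Grandjean and Poupet \cite{gp15}]
\label{theo:main}
Let $L\subseteq(\Sigma\times\{0,1\})^*$ be a language whose words have at most one marked letter. If $L\in\CA(n)$, then $\widetilde L\in\CA_2(n)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:early} to $L$ to get $\BCA$, and Lemma~\ref{lem:slanted} to $\BCA$ to get $\CCA$. Add to $\CCA$ a bit, initially $0$. After each step, the bit of $(x,y)$ is $1$ exactly when one of the new entries of this cell is final, or one of its three neighbors in column $x+1$ had bit $1$ before the step. The accepting states are those with bit $1$, together with the input letters that belong to $\widetilde L$ as one-letter words. This decides the words of length $1$, and input letters never occur after time $0$.

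Let $w=w_0\ldots w_N$ with $N\geq 1$. At each step the bit moves one column to the left and at most one row up or down. So the origin accepts at time $N$ if and only if
\begin{equation}
\label{eqn:gather}
\text{some cell $(x,y)$ with $|y|\leq x<N$ has a final entry at time $N-x$.}
\end{equation}

If (\ref{eqn:gather}) holds, the entry in question is $b_m(x,N-x)$ for some $m$. Lemma~\ref{lem:early}(a) gives $w^{(m)}\in L$, so $w\in\widetilde L$.

Conversely, if $w\in\widetilde L$, then $w^{(m)}\in L$ for some $m\in\llbracket 0,N\rrbracket\cup\{\infty\}$. By Lemma~\ref{lem:early}(b), $b_m(x,N-x)$ is final for some $x$ with $0\leq x\leq N/2$ and $N\leq 4x+4$. If $m=\infty$, let $y=0$. Otherwise let $y=\lfloor(m-x)/5\rfloor$, and note that $-5x\leq m-x<5(x+1)$. In both cases $|y|\leq x\leq N-x$. The cell $(x,y)$ is thus in $R_{N-x}$, and $b_m(x,N-x)$ is one of its entries at time $N-x$. Hence (\ref{eqn:gather}) holds.
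\end{proof}

\section{Consequences}
\label{sec:consequences}

The corollaries drawn in \cite{gp15} use only the statement of Theorem~\ref{theo:main}, so they no longer depend on approximate markers either. They include the fact that the concatenation of two languages of $\CA(n)$ lies in $\CA_2(n)$, and the fact that if $\CA(n)=\CA_2(n)$ then any bounded number of marks can be erased within $\CA(n)$. The proof above also gives an unconditional counterpart of the latter, at the price of one dimension per mark.

\begin{corollary}
Let $k\geq 1$ and let $L\subseteq(\Sigma\times\{0,1\})^*$ be a language whose words have at most $k$ marked letters. If $L\in\CA(n)$, then $\widetilde L\in\CA_{k+1}(n)$.
\end{corollary}

\begin{proof}
Take $\BCA$ from Lemma~\ref{lem:early}. For $\mathbf m\in(\ZZ\cup\{\infty\})^k$, let $b_{\mathbf m}$ be its computation on $w$ with marks on those $m_i$ that are positions of $w$. We follow Lemma~\ref{lem:slanted} in each coordinate. At time $t$, a cell $(x,\mathbf y)\in\llbracket -t,N+t\rrbracket\times\llbracket -t,t\rrbracket^k$ holds, for each $\mathbf r\in\{0,\ldots,4,\infty\}^k$, the entry $b_{\mathbf m}(x,t)$ with $m_i=x+5y_i+r_i$. All other cells are in state $\#$. At time $0$, the entry $\mathbf r$ of an input letter is that letter, marked if and only if some $r_i$ is $0$.

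To update its entry $\mathbf r$, a cell with a neighbor in the box needs $b_{\mathbf m}(x+e,t)$ for $e\in\{-1,0,1\}$. It inspects its neighbors of first coordinate $x+e$. The sets $F_i=\{f\in\{-1,0,1\} : |y_i+f|\leq t\}$ are nonempty. So if these neighbors are all in state $\#$, then $x+e\notin\llbracket -t,N+t\rrbracket$ and the required state is the quiescent one. Otherwise, those not in state $\#$ are at the offsets $\{e\}\times F_1\times\cdots\times F_k$, and the cell can read off each $F_i$. For finite $r_i$, write $r_i-e=5f_i+r_i'$ as before. When $r_i=\infty$ or $f_i\notin F_i$, we have $|m_i-(x+e)|>t$, so the $i$-th mark can be dropped, and we take $f_i=\min F_i$ and $r_i'=\infty$ instead. The required state is then the entry $\mathbf r'$ of the neighbor $(x+e,\mathbf y+\mathbf f)$.

Finally, the bit of a cell is set by a final entry or by the bit of any neighbor of first coordinate $x+1$. Condition (\ref{eqn:gather}) now reads with $\max_i|y_i|$ in place of $|y|$, and the proof of Theorem~\ref{theo:main} applies, with each $y_i$ chosen from $m_i$ as $y$ was chosen from $m$.
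\end{proof}

\end{document}
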